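\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{situation}[thm]{Situation}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Ga}{\Gamma}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\bb}{\mathbf b}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Br}{Br}
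\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cyc}{cyc}

\title[Zero-cycles and hyperelliptic curves with arbitrary $2$-torsion]{Zero-cycles on quotients of products of hyperelliptic curves with arbitrary $2$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the finiteness of Tate--Shafarevich groups, we prove that the Brauer--Manin obstruction is the only obstruction to the existence, and to the $2$-adic approximation, of zero-cycles of degree $1$ on surfaces $y^2=f_1(x_1)f_2(x_2)$. The Galois groups of $f_1$ and $f_2$ are arbitrary. We require that the two Jacobians have no extra endomorphisms and that their toric ranks are independent modulo $2$. The main tool is a theorem that transports cocycles of any $2$-power order to a quadratic twist.
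\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth, projective, geometrically integral variety over a number field $k$. A family $(z_v)$ of zero-cycles on the varieties $X_{k_v}$ can be paired with $\Br(X)$, and the pairing vanishes if the family comes from $X$. Colliot-Th\'el\`ene, Sansuc, Kato and Saito predicted a converse, see \cite[Conjecture 15.1.3]{CTS21}. It includes the following statement.

\begin{conj}\label{conj}
If some family $(z_v)$ of local zero-cycles of degree $1$ is orthogonal to $\Br(X)$, then $X$ has a zero-cycle of degree $1$.
\end{conj}

For curves this follows from the finiteness of Tate--Shafarevich groups. We study it, under the same kind of hypothesis, for the surfaces
\begin{equation}\label{eq:X}
y^2=f_1(x_1)f_2(x_2).
\end{equation}
To give a point of \eqref{eq:X} is to give a scalar $t$ and a point on each of the two curves $y^2=tf_i(x)$. This brings in Swinnerton-Dyer's method, which looks for a twist with small Selmer groups. It was applied to Kummer varieties by Skorobogatov and Swinnerton-Dyer \cite{SSD05}, Harpaz and Skorobogatov \cite{HS16}, Harpaz \cite{Har19}, Morgan \cite{Mor25}, and Bartel and Morgan \cite{BM26}. All these papers restrict the Galois action on the $2$-torsion.

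The closest earlier result is due to Colliot-Th\'el\`ene, Scavia and Skorobogatov \cite[Theorem 1.5]{CTSS}. Conditionally on finiteness, they show that an everywhere locally soluble surface \eqref{eq:X} has a zero-cycle of degree $1$ under three hypotheses. The $f_i$ must have full symmetric Galois groups, their splitting fields must be linearly disjoint, and each $f_i$ must have a node with discriminant valuation $2$ at a suitable prime. The Brauer group plays no role there, and a second descent suffices.

Here we remove the first two hypotheses and weaken the third.

\begin{situation}\label{sit}
Let $k$ be a number field. For $i=1,2$, let $f_i\in k[x]$ be separable of degree $2g_i+2\geq4$, let $C_i$ be the smooth projective curve $y^2=f_i(x)$, and let $J_i$ be its Jacobian. Let $X$ be a smooth projective model of \eqref{eq:X}. For a finite place $v$, let $\rho_i(v)$ be the toric rank of $J_i$ over an extension of $k_v$ where $J_i$ is semistable. Assume:
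\begin{itemize}
\item[(a)] $\End(J_{i,\bar k})=\Z$ for $i=1,2$;
\item[(b)] there are finite places $w_1,w_2$ such that $\det(\rho_i(w_j))$ is odd.
\end{itemize}
\end{situation}

\begin{thm}\label{main}
In Situation \ref{sit}, assume that $\Sha(J_i^t/K)\{2\}$ is finite for $i=1,2$, every extension $K/k$ of odd degree and every $t\in K^\times$. Let $(z_v)$ be a family of local zero-cycles of degree $1$ on $X$ which is orthogonal to $\Br(X)\{2\}$. Then $X$ has a zero-cycle $z$ of degree $1$. Given $r\geq1$ and a finite set of places $S$, one can arrange that $z=z_v$ in $\CH_0(X_{k_v})/2^r$ for all $v\in S$.
\end{thm}

\begin{cor}\label{cor}
Let $g_1,g_2\geq2$, and let $f_1f_2$ have Galois group $S_{2g_1+2}\times S_{2g_2+2}$. Suppose that there are odd primes $w_1,w_2$, at which $f_1$ and $f_2$ are integral with unit leading coefficients, such that modulo $w_i$ the polynomial $f_i$ has one double root and no other multiple root, while $f_{3-i}$ is separable. Under the finiteness assumption of Theorem \ref{main}, if $X$ is everywhere locally soluble then it has a zero-cycle of degree $1$.
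\end{cor}

We add a few comments.
\begin{enumerate}
\item Any two \'etale algebras of the right degrees occur as $k[x]/(f_1)$ and $k[x]/(f_2)$ in Situation \ref{sit}. Indeed, take characteristic polynomials of varying elements. Then (a) holds outside a thin set, and (b) follows from congruences at two split primes. So $J_1[2]$ and $J_2[2]$ may be reducible or isomorphic. Transcendental Brauer classes and descents of all orders have to be taken into account.
\item Corollary \ref{cor} has no condition on the valuations of the discriminants. Over $\Q$ it applies to a set of pairs of integral polynomials of density $1$, because the condition at $w_i=p$ has density $\gg 1/p$. The local hypothesis of \cite{CTSS} fails whenever a discriminant is squarefree.
\item We use finiteness over an extension of odd degree, whereas \cite{CTSS} uses it only over $k$.
\item We do not prove Conjecture \ref{conj} for all surfaces \eqref{eq:X}, and we do not treat approximation modulo odd integers. Hypotheses (a) and (b) serve to produce points from odd rank. Some condition like (b) is inherent in this approach. If $g_1$ is even and $J_1$ has good reduction everywhere, then all quadratic twists of $J_1$ over all extensions of $k$ have root number $+1$.
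\end{enumerate}

The paper is organised as follows. In Section \ref{S2} we solve embedding problems using only auxiliary primes with cyclic decomposition groups, in the manner of Scholz and Shafarevich. Section \ref{S3} turns a Brauer--Manin point into a $2^N$-covering of a twist which is locally soluble except at such primes. Section \ref{S4} passes to a field of odd degree, following Liang \cite{Lia13}, over which both ranks can be made odd. Section \ref{S5} is the heart of the paper: a further twist absorbs the auxiliary primes. It rests on the congruences between the twists in a cube of characters that underlie Smith's work \cite{Smi22}, but needs no equidistribution. In Section \ref{S6} a second application bounds the exponent of the Tate--Shafarevich group. Theorem \ref{main} is proved in Section \ref{S7}, and Corollary \ref{cor} in the appendix.

\subsubsection*{Notation}
We write $\Ga_K$ for the absolute Galois group of $K$, $\{2\}$ for $2$-primary torsion, and $\rk_2$ for the $2^\infty$-Selmer rank. A \emph{character} is a homomorphism to $\F_2$, and $\chi_t$ is the character of $K(\sqrt t)$. We let $\Theta=\{1,\theta\}$ be a group of order $2$, and $\mu$ the module of roots of unity of $2$-power order. Put $D^*=\Hom(D,\mu)$. We fix a generator of $\Z_2(1)$. It identifies the group $\mu$ with $\Q_2/\Z_2$, and it normalises a generator $\tau_p$ of tame inertia at each odd prime $p$. A \emph{Frobenius} $\phi_p$ is any lift of the Frobenius to a decomposition group. A homomorphism or cocycle is \emph{cyclic} at $p$ if it is tame at $p$ and vanishes on some Frobenius.

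\section{Preliminaries on embedding problems}\label{S2}

Let $K$ be a number field and $n\geq2$ a power of $2$. Finite sets of places denoted $\Sigma$ always contain the places above $2$ and $\infty$.

\subsection{Duality}
We use Poitou--Tate duality \cite[\S8.6]{NSW} in the following form. Let $D$ be a finite module, and let $\cL_v\subset H^1(K_v,D)$ be subgroups, almost all equal to the unramified subgroup. Consider a family of local classes, almost all unramified. It is congruent modulo $\prod\cL_v$ to a global class if and only if it is orthogonal to the classes of $H^1(K,D^*)$ that lie in every $\cL_v^\perp$.

With the Chebotarev theorem this has the following consequence.
\begin{itemize}
\item[($*$)] Let $F/K$ be a finite Galois extension unramified outside $\Sigma$. A family of local characters on $\Sigma$ that is orthogonal to the characters of $\Gal(F/K)$ comes from a global character which, outside $\Sigma$, ramifies only at primes split in $F$.
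\end{itemize}
If $Np\equiv1\bmod4$, the local pairing of two characters is $\xi(\tau_p)\xi'(\phi_p)+\xi(\phi_p)\xi'(\tau_p)$.

\subsection{Extensions by roots of unity}\label{ss:ext}
Let $\Omega/K$ be a finite Galois extension with group $\Delta$, containing $\mu_{8n^3}$. Let $E$ be an extension of $\Delta$ by a finite group $H$, and $D$ a normal abelian subgroup of $E$ killed by $n$. We consider two cases:
\begin{itemize}
\item[(I)] $H=D$;
\item[(II)] $H=D\rtimes\Theta$, where $\theta$ acts on $D$ as $-1$, so that $E/D=\Delta\times\Theta$.
\end{itemize}
Put $\E=E\times_\Delta\Ga_K$, and identify $\Ga_\Omega$ with the kernel of $\E\to E$. Sections of $\E\to\Ga_K$ are the same as lifts $\Ga_K\to E$. An \emph{adelic section} is a family $(s_v)$ of local sections, almost all unramified. For $h\in H^2(\E,\mu)$ put $h(s_v)=\inv_v(s_v^*h)$. We call $(s_v)$ \emph{orthogonal} to $h$ if $\sum h(s_v)=0$. This holds for a global section.

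The class $h$ defines an extension $\tilde\E$ of $\E$ by $\mu$. Let $\tilde D$ be the preimage of $D$, and let $\omega_h\colon D\times D\to\mu$ be its commutator pairing. The elements of $\tilde D$ of order dividing $2n$ form a subgroup $D_h$, which is an extension of $D$ by $\mu_{2n}$. The group $\Ga_\Omega$ acts on $D_h$ through a $\Ga_K$-equivariant homomorphism $e_h\colon\Ga_\Omega\to D^*$. We say that $h$ has \emph{level $\Omega$} if $e_h=0$. By the Hochschild--Serre spectral sequence, the classes of level $\Omega$ form a finite group modulo those coming from $\E/D$.

Let $p$ be odd and $s_p$ tame. Choose $\phi_p,\tau_p$ with $\phi_p\tau_p\phi_p^{-1}=\tau_p^{Np}$. With a suitable sign convention, for any lifts $\tilde\phi,\tilde\tau\in\tilde\E$ of $s_p(\phi_p),s_p(\tau_p)$ we have
\begin{equation}\label{eq:rel}
h(s_p)=\tilde\phi\tilde\tau\tilde\phi^{-1}\tilde\tau^{-Np}\in\mu .
\end{equation}
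We use two special cases. First, let $p$ split in $\Omega$ and be unramified for $e_h$. If $s_p$ is the homomorphism to $D$ with $\tau_p\mapsto x$ and $\phi_p\mapsto y$, then
\begin{equation}\label{eq:split}
h(s_p)=h(0)+e_h(\phi_p)(x)+\omega_h(y,x).
\end{equation}

Secondly, let $s^0$ be a global section with $s^{0*}h=0$. Then $\tilde\E=\tilde H\rtimes\Ga_K$, where $\tilde H$ is the preimage of $H$. In case (I) put $H_h=D_h$. In case (II) let $H_h$ be generated by $D_h$, $\mu_{4n}$ and an involution above $\theta$; it contains all involutions above $H\setminus D$. In both cases $H_h$ is $\Ga_K$-stable of exponent dividing $8n$. So \eqref{eq:rel} can be computed in $H_h\rtimes\Aut(H_h)$, where
\begin{equation}\label{eq:comm}
h(s_p)=[\tilde\phi,\tilde\tau]\qquad\text{if }\tilde\tau^{Np-1}=1 .
\end{equation}
The last condition holds if $\phi_p$ fixes $\mu_{8n^3}$ and $\tau_p^n$ acts trivially on $H$, because $\Hom(H,\mu)$ is killed by $n$.

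The next lemma is an analogue of Demeio's theorem on the Brauer group of a torus \cite{Dem}; see also \cite{PeS}.

\begin{lemma}\label{lem:heis}
Every equivariant alternating pairing $\omega\colon D\times D\to\mu$ equals $\omega_h$ for some $h\in H^2(D\rtimes\Ga_K,\mu)$.
\end{lemma}

\begin{proof}
As $\mu$ is divisible, $\omega$ is the commutator pairing of a central extension $\tilde D$, unique up to isomorphism. Consider the pairs formed by $\gamma\in\Ga_K$ and an automorphism of $\tilde D$ inducing $\gamma$ on $\mu$ and on $D$. They make up an extension $G$ of $\Ga_K$ by $D^*$. It suffices to show that its class $\delta\in H^2(K,D^*)$ vanishes.

Let $D_0$ be the $2n$-torsion subgroup of $\tilde D$. The map $D_0\rtimes G\to D\rtimes\Ga_K$ has abelian kernel. Pull it back along the section given by a cocycle $c\in Z^1(K,D)$. We obtain an extension of modules $0\to\mu_{2n}\to N_c\to D^*\to0$, dual to the extension of $\Z/2n$ by $D$ with class $\pm c$, and a class $\delta_c\in H^2(K,N_c)$ lifting $\delta$. We have $N_0=\mu_{2n}\oplus D^*$ and $\delta_0=(0,\delta)$. If $c$ is the coboundary of $m$ over $K_v$, then conjugation by a lift of $m$ identifies $(N_c,\delta_c)$ with $(N_0,\delta_0)$ over $K_v$.

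Taking $c=0$ gives $m\cup\delta_v=0$ for all $m\in H^0(K_v,D)$. So $\delta_v=0$ by local duality. Now let $c\in\Sha^1(K,D)$. Then $\delta_c\in\Sha^2(K,N_c)$, and $c$ dies in $H^1(K,N_c^*)$. By functoriality of the Poitou--Tate pairing, $\delta$ is orthogonal to $c$. Hence $\delta=0$.
\end{proof}

\subsection{Symbols}
Let $F/K$ be a finite Galois extension with group $G$, containing $\mu_{2n}$ and unramified outside $\Sigma$. Assume that the ring of $\Sigma$-integers of $F$ is principal. For each prime $\p$ of this ring that is split over $K$, fix a generator $\pi_\p$. Let $\kappa_\p\colon\Ga_F\to\Z/n$ be its Kummer homomorphism, and choose $\phi_\p$ with $\kappa_\p(\phi_\p)=0$.

For a $\Z/n[G]$-module $D$ and $x\in D$, let $c(\p,x)\in H^1(K,D)$ be the corestriction of $\kappa_\p\otimes x$. It sends $\tau_\p$ to $x$, and is unramified at the other primes of $K$ outside $\Sigma$. We have
\[
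c(\q,x)(\phi_\p)=[\q,\p]\,x,
\]
where the coefficients of $[\q,\p]\in\Z/n[G]$ are, up to fixed units, the power residue symbols at $\p$ of the conjugates of $\pi_\q$.

The \emph{colour} of $\p$ consists of $[\p,\p]$ and the classes of $\pi_\p$ modulo $n$th powers at the places above $\Sigma$. There are finitely many colours. Let $\dagger$ be the involution $g\mapsto\cyc(g)g^{-1}$ of the group ring, where $\cyc$ is the cyclotomic character. If $\p$ and $\q$ are equal or not conjugate, Hilbert reciprocity shows that
\begin{equation}\label{eq:recip}
[\p,\q]-[\q,\p]^\dagger\quad\text{depends only on the colours of $\p$ and $\q$.}
\end{equation}
We cannot prescribe colours. As in \cite[\S9.5]{NSW} and \cite{KLR}, a pigeonhole argument makes this unnecessary.

\begin{lemma}\label{lem:symb}
Let $F_1\supset F$ be finite Galois over $K$ and unramified outside $\Sigma$. One can attach a colour $c(\gamma)$ to each $\gamma\in\Gal(F_1/F)$ so that the following holds. For all $\gamma_1,\dots,\gamma_m$ and all $\lambda_{ij}\in\Z/n[G]$ $(j<i)$, there are non-conjugate primes $\p_i$ with Frobenius $\gamma_i$, colour $c(\gamma_i)$, and $[\p_j,\p_i]=\lambda_{ij}$ for $j<i$.
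\end{lemma}

\begin{proof}
Fix $\gamma$. A \emph{prescription} specifies $[\q,\p]$ for finitely many non-conjugate $\q$. By Chebotarev, each prescription is met by infinitely many $\p$ with Frobenius $\gamma$. Call a colour bad if, outside any finite set of primes of $K$, there is a prescription met by only finitely many such $\p$ of this colour. If all colours were bad, we could choose one such prescription for each colour with disjoint supports, and their union would be met only finitely often. Let $c(\gamma)$ be a colour that is not bad. Now choose $\p_1,\p_2,\dots$ in turn, avoiding the finitely many exceptional sets.
\end{proof}

\subsection{Solutions with cyclic ramification}
We return to the notation of \S\ref{ss:ext}. Let $\Sigma$ contain the primes ramified in $\Omega$, and let $(s_v)$ be an adelic section, unramified outside $\Sigma$, that is orthogonal to all classes of level $\Omega$.

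\begin{prop}\label{prop:I}
In case \textup{(I)}, let $\mathcal G$ generate the module $D$. There is a surjective lift $s\colon\Ga_K\to E$ which is $D$-conjugate to $s_v$ for all $v\in\Sigma$ and has the following property. Each $p\notin\Sigma$ where $s$ ramifies splits in $\Omega$, the lift $s$ is cyclic at $p$, and $s(\tau_p)\in\mathcal G$ for a suitable decomposition group.
\end{prop}

\begin{proof}
The class $\alpha\in H^2(K,D)$ of $\E$ is locally trivial. Write $\alpha=du$ on $\E$. For $e\in Z^1(K,D^*)$ we can write $\alpha\cup e=d\eta$, since $H^3(K,\mu)=0$. Then $h=u\cup e-\eta$ is a cocycle on $\E$, and $e_h$ is $\pm e$ restricted to $\Ga_\Omega$. If $e\in\Sha^1(K,D^*)$, then $h$ has level $\Omega$, and $\sum h(s_v)$ is up to sign the Poitou--Tate pairing of $\alpha$ and $e$. Hence $\alpha=0$. Fix a section $s^0$, so that sections are of the form $s^0+c$ with $c\in Z^1(K,D)$.

By Lemma \ref{lem:heis}, choose for each $\omega$ a class $h$ with $\omega_h=\omega$ and $s^{0*}h=0$. Enlarge $\Sigma$ so that $s^0$ and these classes are unramified outside $\Sigma$, and so that Lemma \ref{lem:symb} applies to $F=\Omega$. Let $F_1$ be the maximal abelian extension of $\Omega$ of exponent $n$ unramified outside $\Sigma$. Let $B$ be the finite group generated by the chosen classes and by the classes $c\cup e$, with $e\in H^1(K,D^*)$ unramified outside $\Sigma$.

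The function $h\mapsto\sum_{v\in\Sigma}h(s_v)$ on $B$ vanishes when $e_h=0$. So there are $\gamma_i\in\Gal(F_1/\Omega)$ and $x_i\in\mathcal G$ with
\begin{equation}\label{eq:balance}
\sum_{v\in\Sigma}h(s_v)+\sum_ie_h(\gamma_i)(x_i)=0\qquad(h\in B).
\end{equation}
Adding terms with $\gamma_i=1$, we may assume that each element of $\mathcal G$ occurs at least three times. Choose primes $\p_i$ as in Lemma \ref{lem:symb}. By \eqref{eq:balance} for the classes $c\cup e$, and duality, there is a section $s$ conjugate to $s_v$ on $\Sigma$, with $s(\tau_{\p_i})=x_i$, and unramified elsewhere. Put $y_i=s(\phi_{\p_i})$. Reciprocity, \eqref{eq:split} and \eqref{eq:balance} give
\begin{equation}\label{eq:wedge}
\sum_i\omega(x_i,y_i)=0\qquad\text{for all equivariant alternating }\omega.
\end{equation}

Choose other primes $\p_i'$ as in Lemma \ref{lem:symb}, and add $\sum_i(c(\p_i',x_i)-c(\p_i,x_i))$ to $s$. This class is trivial on $\Sigma$, and it moves the ramification to the $\p_i'$. On $\Ga_\Omega$, the homomorphism $s-\sum c(\p_i,x_i)$ factors through $F_1$. So by \eqref{eq:recip} the effect is to replace $y_i$ by $y_i+\sum_{j\neq i}\lambda_{ij}x_j$, where the $\lambda_{ij}$ are subject only to $\lambda_{ji}=\lambda_{ij}^\dagger$. We must choose them so that the new $y_i$ lies in $\Z x_i$ for all $i$.

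Dually, let $z_i\in D^*$ satisfy $z_i(x_i)=0$ and $z_i(\lambda x_j)+z_j(\lambda^\dagger x_i)=0$ for all $\lambda$ and all $i\neq j$. We must show that $\sum z_i(y_i)=0$. Since each generator occurs three times, $z_i$ depends only on $x_i$, and the second relation also holds for $i=j$. It follows that $\omega(\lambda x_i,x')=z_i(\lambda^\dagger x')$ is a well-defined equivariant alternating pairing. We conclude by \eqref{eq:wedge}. The resulting lift is surjective because the $x_i$ generate $D$.
\end{proof}

\begin{prop}\label{prop:II}
In case \textup{(II)}, suppose that the $\Theta$-components of the $s_v$ come from a global character $\chi$ that does not factor through $\Delta$. There is a surjective lift $s\colon\Ga_K\to E$, with $\Theta$-component $\chi$, which is $H$-conjugate to $s_v$ for all $v\in\Sigma$. Each $p\notin\Sigma$ where $s$ ramifies splits in $\Omega$ and in the field $K_\chi$ of $\chi$, and $s$ is cyclic at $p$.
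\end{prop}

\begin{proof}
Let $\E_\chi\subset\E$ be the preimage of the graph of $\chi$. It is of type (I) for the field $\Omega K_\chi$, and $\E=\E_\chi\rtimes\Theta$. Let $h\in H^2(\E_\chi,\mu)$ have level $\Omega K_\chi$. Then $\E_\chi$ acts on $D_h$ through $E$. So the action on $\tilde D$ extends to $\E$, with $\Ga_\Omega$ acting trivially on $D_h$ and $\theta$ acting trivially on $\mu$.

The extensions of $\E_\chi$ by $\mu$ that induce the given $\tilde D$ with the given action form a torsor under $H^2(K,\mu)$. The automorphisms of each that are trivial on $\tilde D$ and on $\E_\chi$ form the group $Z^1(K,\mu)$. Since $\theta$ preserves these data, $\beta(h)=\theta^*h-h$ lies in $\Br(K)$, and it is killed by $2$. If $\beta(h)=0$, the action of $\theta$ on $\tilde D$ and $\E_\chi$ lifts to an automorphism $\tilde\theta$ of $\tilde\E_\chi$ with $\tilde\theta^2\in Z^1(K,\mu)$. This group is divisible, so we can arrange that $\tilde\theta^2=1$. Then $\tilde\E_\chi\rtimes\langle\tilde\theta\rangle$ extends $h$ to a class of level $\Omega$ on $\E$, and hence $\sum h(s_v)=0$.

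Thus $h\mapsto\sum h(s_v)$ factors through $\beta$, whose image is finite. It therefore equals $\sum_{v\in V}\inv_v\beta(h)$ for a finite set of places $V$. Conjugate $s_v$ by $\theta$ for $v\in V$. The new family is orthogonal to all $h$, and Proposition \ref{prop:I} applies.
\end{proof}

\section{The fibration argument}\label{S3}

Let $Y$ be the blow-up of $C_1\times C_2$ at the fixed points of the product $\jmath$ of the hyperelliptic involutions. From now on we take $X=Y/\jmath$, which is harmless by birational invariance. As in \cite[\S2]{CTSS}, let $\X=(Y\times\G_m)/\mu_2$. It has a morphism $t\colon\X\to\G_m$ whose fibres are the twists $Y^t$. It also has a morphism to $X$, which is surjective on points over any field and generically a $\G_m$-torsor. So $\Br(X)$ is the unramified Brauer group of $\X$. A point on an exceptional curve of $X$ lifts to $Y^t$ for every $t$.

Let $K/k$ be a finite extension. Put $A=J_1\times J_2$ and $\mathbf P=\mathbf{Pic}^1_{C_1}\times\mathbf{Pic}^1_{C_2}$. Let $L$ be the splitting field of $f_1f_2$ over $K$, and $L_n=L(A[2n],\mu_{8n^3})$. Fix a pair of Weierstrass points $W\in\mathbf P(L)$, and let $w(\gamma)=W-\gamma W\in A[2]$.

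A point $y$ of $Y^t$ or $\mathbf P^t$ over a field $F\supset K$ gives a cocycle $\delta(y)=dQ\in Z^1(F,A^t[n])$, where $\frac n2Q=y-W$. It satisfies $\frac n2\delta(y)=w$ and is well defined up to coboundaries of $A[n/2]$. Cocycles that differ by such a coboundary are called \emph{equivalent}. Note that $\delta(\jmath y)=-\delta(y)$.

\begin{prop}\label{prop:fib}
Let $x_v\in\X(K_v)$ be points whose images in $X$ form a family orthogonal to $\Br(X_K)\{2\}$. Let $S$ be a finite set of places. There exist $t\in K^\times$, points $y_v\in Y^t(K_v)$, a finite set $\Sigma\supset S$, and a cocycle $a\in Z^1(K,A^t[n])$ with $\frac n2a=w$, such that:
\begin{enumerate}
\item for $v\in S$, the ratio $t/t(x_v)$ is a square, and $y_v$ and $x_v$ have the same image in $X$;
\item $a$ is equivalent to $\delta(y_v)$ for all $v\in\Sigma$;
\item at each $v\notin\Sigma$, the curves $C_i^t$ have good reduction and their unramified twists have local points;
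\item each $p\notin\Sigma$ where $a$ ramifies splits in $L_n(\sqrt t)$, and $a$ is cyclic at $p$;
\item some $\iota\in\Ga_{L_n}$ has $\chi_t(\iota)=1$ and $a(\iota)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\Omega=L_n$ and
\[
E=\{(m,\gamma,\theta^i)\in A[n]\rtimes(\Delta\times\Theta):\tfrac n2m=w(\gamma)\}.
\]
This is case (II) with $D=A[n/2]$. Lifts to $E$ are pairs $(\chi_t,a)$ with $\frac n2a=w$. Pull back multiplication by $n/2$ along $y\mapsto y-W$ to $(Y\times\G_m)_{\bar K}$. The result is an $\E$-torsor over $\X$, whose fibre at $y\in Y^t$ gives the section $(\chi_t,\delta(y))$. So there is a map $H^2(\E,\mu)\to\Br(\X_K)$ compatible with evaluation.

Let $B$ be a finite group of classes of level $\Omega$ that generates all of them modulo $H^2(\Ga_K\times\Theta,\mu)$. The restriction of $h\in B$ to $\Ga_\Omega\times\Theta$ is the sum of a constant class and a symbol $(\varepsilon_h,t)$, where $\varepsilon_h$ is a character of $\Ga_\Omega$. Let $F\supset\Omega$ be a finite Galois extension of $K$ that splits all the $\varepsilon_h$. Add to $B$ the symbols $(\xi,t)$, for $\xi$ a character of $\Gal(F/K)$.

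By Harari's formal lemma \cite[Theorem 13.4.3]{CTS21}, we can change the $x_v$ outside $S$ to get an adelic point of $\X$ orthogonal to $B$. Let $S'\supset S$ be large, so that outside $S'$ this point is integral, $F$ and $B$ are unramified, and (3) holds for $t=1$. By ($*$) there is $t\in K^\times$ such that $t/t(x_v)$ is a square for $v\in S'$, and $\chi_t$ ramifies outside $S'$ only at primes split in $F$. By ($*$) again, we may assume that there is such a prime.

For $v\in S'$ let $y_v$ correspond to $x_v$. Where $\chi_t$ ramifies outside $S'$, take $y_v$ above $W$. Elsewhere take any point. Then $B$ vanishes on $y_v$ for $v\notin S'$. So the adelic section $(\chi_t,\delta(y_v))$ is orthogonal to all classes of level $\Omega$. Apply Proposition \ref{prop:II}, with $\Sigma$ the union of $S'$ and the primes ramified for $\chi_t$, and replace some of the $y_v$ by $\jmath y_v$. Property (5) holds because the lift is surjective.
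\end{proof}

\section{Parity of ranks over an extension of odd degree}\label{S4}

In this section we are in Situation \ref{sit}. By (b), $J_1$ and $J_2$ are not geometrically isogenous. Let $T_i$ be the $2$-adic Tate module of $J_i$.

The surface $X_{\bar k}$ is simply connected, because the orbifold fundamental group of $(C_1\times C_2)/\jmath$ is generated by the stabilisers of the fixed points. Hence $\Pic(X_{\bar k})$ is a lattice, and
\begin{equation}\label{eq:Br}
\Br(X_{\bar k})\{2\}=\Lambda\otimes\Q_2/\Z_2\quad\text{for a Galois lattice }\Lambda\subset\Hom(T_1,T_2)\otimes\Q_2 .
\end{equation}
Moreover $\Pic(X_{\bar k})\otimes\Q$ is spanned by the exceptional curves and the two fibre classes.

\begin{prop}\label{prop:field}
Suppose that the Galois group of $f_1f_2$ is a $2$-group, and let $(z_v)$, $S$, $r$ be as in Theorem \ref{main}. There exist $K/k$ of degree $\equiv1\bmod2^{r+1}$ and a family $x_u\in X(K_u)$ orthogonal to $\Br(X_K)\{2\}$ such that:
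\begin{enumerate}
\item for $v\in S$, the sum of the norms of the $x_u$ with $u\mid v$ is $z_v$ modulo $2^r$;
\item for $j=1,2$ there is a place $u_j\mid w_j$ at which $f_1f_2$ splits, $x_{u_j}$ lies on an exceptional curve, and each $J_i$ has split semistable reduction with component group of $2$-rank $\rho_i(w_j)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Faltings' theorem $\Lambda$ has no invariants. So $\Br(X)\{2\}$ is generated modulo constants by a finite group $B$. Let $K/k$ have odd degree. The group $\Ga_k$ acts on $\Pic(X_{\bar k})$ and $\Lambda$ through a pro-$2$ group, onto which $\Ga_K$ surjects. So restriction to $K$ is bijective on $H^1(-,\Pic(X_{\bar k}))$ and on the invariants of \eqref{eq:Br}, and it is injective on $H^2(-,\Pic(X_{\bar k}))\{2\}$. By the Hochschild--Serre spectral sequence, $B$ also generates $\Br(X_K)\{2\}$ modulo constants.

Let $e\geq2^r$ be a power of $2$ that kills $B$. Enlarge $S$ to contain $w_1,w_2$, and so that for $v\notin S$ the surface has $k_v$-points and $B$ vanishes on all local closed points. For $v\in S$, add $2e$ times a zero-cycle to $z_v$ to make it effective. It is then the norm of a point of $X$ over an \'etale $k_v$-algebra.

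Let $F_j$ be a ramified quadratic extension of an extension of $k_{w_j}$ over which $f_1f_2$ splits and both $J_i$ are split semistable. Over $F_j$ the monodromy pairings are divisible by $2$, so the component groups have the $2$-ranks stated in (2). To the algebra at $w_j$ add $2e$ copies of $F_j$, all carrying the same point of an exceptional curve. Finally make all the degrees equal, by adding multiples of $e$ copies of a point over a quadratic algebra.

By weak approximation and Krasner's lemma, some number field $K$ has these local algebras. The given points, together with arbitrary points outside $S$, form the required family.
\end{proof}

\begin{prop}\label{prop:parity}
Let $K$ and $(x_u)$ be as in Proposition \ref{prop:field}, and let $S$ be a sufficiently large finite set of places of $K$. The $x_u$ can be lifted to $\X$ so that $\rk_2(J_1^t)$ and $\rk_2(J_2^t)$ are odd whenever $t/t(x_u)$ is a square for all $u\in S$.
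\end{prop}

\begin{proof}
We use three known results on a Jacobian $J$ over $K$.
\begin{itemize}
\item The parity of $\rk_2(J^t)$ depends only on the square classes of $t$ at the places above $2$ and $\infty$ and the places of bad reduction \cite[Theorem 10.20]{Mor19}.
\item $\dim\Sel^2(J^d)-\dim\Sel^2(J)\equiv\sum_u\dim J(K_u)/NJ(K_u(\sqrt d))\bmod2$, where $N$ is the norm \cite[Theorem 10.12]{Mor19}.
\item If the curve is everywhere locally soluble, then $\rk_2(J)\equiv\dim\Sel^2(J)+\dim J(K)[2]\bmod 2$ \cite[Theorem 8, Corollary 12]{PS}.
\end{itemize}
Lift the $x_u$ with $t(x_{u_1})=t(x_{u_2})=1$, and let $t$ and $\Sigma$ be given by Proposition \ref{prop:fib} for $n=2$. By ($*$) there is $d_j\in K^\times$ whose character is unramified and non-trivial at $u_j$, trivial on the rest of $\Sigma$, and ramified only at primes split in $L$. The twists of $Y^t$ by products of the $d_j$ are everywhere locally soluble.

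We compute the norm indices for $J_i^t$ and $d_j$. At a ramified prime the quotient is $J_i^t(K_u)/2$, of even dimension $2g_i$. For an unramified extension it is $H^1(\Z/2,\Phi)$, where $\Phi$ is the component group \cite[Propositions 4.2, 4.3]{Maz72}. This has dimension $\rho_i(w_j)$ at $u_j$, and the remaining places contribute nothing. So twisting by $d_j$ changes the parity of $\rk_2(J_i^t)$ by $\rho_i(w_j)$. By (b), some product $d$ of the $d_j$ makes both ranks odd. Since $x_{u_j}$ lies on an exceptional curve, we can change its lift so that $t(x_{u_j})=d$.
\end{proof}

\section{Variation of cocycles under quadratic twist}\label{S5}

\begin{defin}\label{def:datum}
A \emph{datum} consists of:
\begin{itemize}
\item a finite Galois extension $\Omega/K$ with group $E$, containing $\mu_{8n^3}$;
\item a finite module $M$ killed by $n$, on which $E$ acts through a $2$-group, and a cocycle $a\colon E\to M$ whose values generate $M$;
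\item a finite set $\Sigma$, an odd prime $q_0\in\Sigma$, and a Frobenius $\iota$ at $q_0$;
\item isotropic subspaces $\cF_v\subset H^1(K_v,\F_2)$ for $v\in\Sigma$, with $\cF_{q_0}=0$.
\end{itemize}
Let $P_0$ be the set of primes outside $\Sigma$ that ramify in $\Omega$. We require:
\begin{itemize}
\item[(D1)] $\iota$ fixes $\mu_{8n^3}$, acts on $M$ as $-1$, and $a(\iota)=0$;
\item[(D2)] at each $p\in P_0$, the map $\Ga_K\to E$ is cyclic and inertia acts trivially on $M$;
\item[(D3)] no non-zero character of $E$ lies in $\cF_v$ for all $v\in\Sigma$.
\end{itemize}
\end{defin}

Let $\theta$ act on $M$ as $-1$, and put
\[
E^+=\{(m,\gamma,\theta^i)\in M\rtimes(E\times\Theta):m\equiv a(\gamma)\bmod2M\}.
\]
We identify $\gamma\in E$ with $(a(\gamma),\gamma,1)$, and write $s^0$ for the resulting lift $\Ga_K\to E^+$. Then $E^+=H\rtimes E$, where $H=2M\rtimes\Theta$. Since $\gamma\theta\gamma^{-1}=2a(\gamma)\cdot\theta$, the conjugates of $\theta$ generate $H$. So the characters of $E^+$ are spanned by those of $E$ and the projection to $\Theta$. The element $\iota\theta$ centralises $H$.

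A lift of $\Ga_K\to E$ to $E^+$ is a pair $s=(\chi,b)$, where $b\in Z^1(K,M^\chi)$ and $b\equiv a\bmod2M$. For local cocycles we write $b\sim b'$ if $b=\pm b'+dm$ with $m\in2M$. This is conjugacy under $H$.

\begin{defin}\label{def:twist}
A \emph{twist} of the datum is a lift $s=(\chi,b)$, with $\chi$ trivial on $\Sigma$, such that:
\begin{itemize}
\item[(T1)] the set $P$ of primes ramified for $\chi$ contains $P_0$, and $b$ is unramified outside $\Sigma\cup P$;
\item[(T2)] each $p\in P$ has a Frobenius $\phi_p$ with $s(\phi_p)=1$ (\emph{first kind}) or $s(\phi_p)=\iota\theta$ (\emph{second kind}). The primes of the second kind are even in number and do not lie in $P_0$.
\end{itemize}
The twist is \emph{exact} if $b\sim a$ at every $v\in\Sigma$. It is \emph{rigid} if no non-zero character of $\Ga_K$ lies in $\cF_v$ for $v\in\Sigma$, vanishes on $\phi_p$ for $p\in P$, and is unramified elsewhere.
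\end{defin}

For both kinds, $\phi_p$ acts trivially on $M^\chi$ and $b(\phi_p)=0$. Conversely, let $\phi_p$ map to $1$ in $E$, with $\tau_p$ acting trivially on $M$; or let $\phi_p$ map to $\iota$, with $p$ unramified in $\Omega$. Then $\phi_p\mapsto1$, respectively $\phi_p\mapsto\iota\theta$, together with any $\tau_p\mapsto(x,\tau_p,\theta)\in E^+$, defines a local section. Indeed $(x,\tau_p,\theta)^2=(0,\tau_p^2,1)$.

\begin{thm}\label{thm:twist}
Every datum has an exact and rigid twist.
\end{thm}

We begin with modules of small exponent.

\begin{lemma}\label{lem:base}
Theorem \ref{thm:twist} holds if $4M=0$.
\end{lemma}

\begin{proof}
Here $H$ is abelian, killed by $2$, and generated by $\theta$ as a module. Consider the adelic section that equals $s^0$ outside $P_0$, and sends $\phi_p\mapsto1$, $\tau_p\mapsto\theta\tau_p$ for $p\in P_0$. By \eqref{eq:comm} it is orthogonal to the classes of level $\Omega$, as such a $\phi_p$ acts trivially on $H_h$. Proposition \ref{prop:I}, with $D=H$ and $\mathcal G=\{\theta\}$, gives a surjective exact twist $s$.

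We make $s$ rigid by adding primes, in the manner of Mazur and Rubin \cite{MR10}. Let $V$ be the finite group of characters that violate rigidity. Apply Lemma \ref{lem:symb} with exponent $2$, with $F=K(H,\mu_4)$, with a set of places containing $\Sigma\cup P$, and with $F_1$ containing the fields of $s$ and $V$. Note that $\iota\in\Ga_F$.

Let $\p,\p'$ have the same colour and the same Frobenius, which is either $\iota$ or an element of $\ker s$. Suppose that $[\p,\p']=[\p,\p]$. By \eqref{eq:recip}, also $[\p',\p]=[\p',\p']$. So the class $c=c(\p,\theta)+c(\p',\theta)$ is trivial on $\Sigma\cup P$, sends $\tau_\p$ and $\tau_{\p'}$ to $\theta$, and kills $\phi_\p$ and $\phi_{\p'}$. Then $s+c$ is a surjective exact twist with two more primes. Using this once, we may assume that there are primes of the second kind. Then (D3) shows that no non-zero element of $V$ factors through $s$.

Suppose that $0\neq\xi\in V$, and choose $\gamma\in\ker s$ with $\xi(\gamma)=1$. Take two pairs as above: $\p_1,\p_1'$ with Frobenius $\gamma$, and $\p_2,\p_2'$ with Frobenius $\iota$. Prescribe $[\p_1,\p_2]=1$, and let the other three symbols from the first pair to the second be $0$. By \eqref{eq:recip}, the corresponding classes satisfy
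\[
c_1(\phi_{\p_2})=c_2(\phi_{\p_1})=\theta,\qquad c_1(\phi_{\p_2'})=c_2(\phi_{\p_1'})=0 .
\]
So $s+c_1+c_2$ is a surjective exact twist. Let $\chi_i$ be the $\Theta$-component of $c_i$. On the Frobenius elements required by (T2) at $\p_1,\p_1',\p_2,\p_2'$, the pair $(\chi_1,\chi_2)$ takes the values $(1,1)$, $(0,0)$, $(1,0)$, $(0,1)$.

Let $\xi'$ violate rigidity for the new twist, and let $v_1,v_1',v_2,v_2'\in\F_2$ be its values on inertia at the new primes. Reciprocity with $\chi_1$, $\chi_2$ and $\xi$ gives $v_1=v_2$, $v_1=v_2'$ and $v_1=v_1'$. If all four are $1$, then $\xi'+\chi_1+\chi_2$ lies in $V$ and takes the value $1$ on the Frobenius at $\p_2$. This is impossible, since $V$ vanishes on $\iota$. So $\xi'\in V$ and $\xi'(\gamma)=0$. Thus $V$ has become smaller, and we repeat the process.
\end{proof}

The next lemma imitates the effect on $\Sigma$ of any twist by a character ramified at only two primes. The price is some new cyclic ramification.

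\begin{lemma}\label{lem:imitate}
Let $s'=(\chi',b')$ be a twist with $b'(\iota)=0$. There exist primes $p_1,p_2\notin\Sigma\cup P_0$, characters $\lambda_1,\lambda_2$, and a lift $s=(\chi,b)$ with $\chi=\lambda_1+\lambda_2$, such that:
\begin{enumerate}
\item $\lambda_j$ ramifies exactly at $p_j$ and $q_0$, vanishes on $\iota$, and is trivial at $p_{3-j}$ and on $(\Sigma\setminus\{q_0\})\cup P_0$;
\item $b\sim b'$ on $\Sigma$, $b\sim a$ on $P_0$, and $b(\iota)=0$;
\item $p_j$ has a Frobenius with image $\iota\theta$ under $s$;
\item $(s,\lambda_1)\colon\Ga_K\to E^+\times\F_2$ is surjective, and it is cyclic at every other prime where it ramifies. Such a prime splits in $\Omega$ and $K_\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P'$ be the set of primes ramified for $\chi'$. Choose $p_1\notin\Sigma\cup P'$ with a Frobenius $\phi_1$ that agrees with $\iota$ on $s'$ and on all characters unramified outside $\Sigma\cup P'$. By duality there is a character $\lambda_1$, ramified exactly at $p_1$ and $q_0$, that vanishes on $\iota$ and is trivial on the rest of $\Sigma\cup P'$. We may assume that $\lambda_1(\phi_1)=0$. Put $\Omega'=\Omega K_{\lambda_1}$. Then $\gamma_1=\iota^{-1}\phi_1$ lies in $\Ga_{\Omega'}$.

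We work in case (II), for the extension $E^+\times\F_2$ of $\Gal(\Omega'/K)$. Let $B$ be a finite set of classes of level $\Omega'$, with $s^{0*}h=0$, generating all of them modulo $H^2(\Ga_K\times\Theta,\mu)$. Let $\Sigma_1\supset\Sigma\cup P'\cup\{p_1\}$ be a finite set outside which $B$ is unramified. For $h\in B$, an element $\gamma\in\Ga_{\Omega'}$ acts on $H_h$ by multiplying the elements above $H\setminus2M$ by a sign $\varepsilon_h(\gamma)$. The element $\theta\iota$ acts through a character $\eta_h$ of $H$.

For $v\in\Sigma_1\setminus(\Sigma\cup\{p_1\})$ define $\gamma_v\in\Ga_{\Omega'}$ by
\[
\gamma_v=\begin{cases}\tau_v^{\chi'(\phi_v)}&\text{if }v\notin P',\\ \phi_v&\text{if $v$ is of the first kind},\\ \iota^{-1}\phi_v\tau_v&\text{if $v$ is of the second kind}.\end{cases}
\]
By \eqref{eq:comm} we have $h(s'_v)=\varepsilon_h(\gamma_v)$, with an additional term $\eta_h(s'(\tau_v))$ for the second kind. Similarly, the local pairing of $\chi'$ with any character $\xi$ is $\xi(\gamma_v)$, with an additional term $\xi(\iota)$ for the second kind. At $p_1$ we have $s'=s^0$. Let $\gamma$ be the product of the $\gamma_v$. Let $x\in2M$ be the product of the $s'(\tau_v)$ over the primes of the second kind, which are even in number. Reciprocity gives
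\begin{equation}\label{eq:ref}
\sum_{v\in\Sigma}h(s_v')+\varepsilon_h(\gamma)+\eta_h(x)=0\qquad(h\in B),
\end{equation}
and it gives $\xi(\gamma)=0$ for every $\xi$ unramified outside $\Sigma_1$.

Choose $p_2\notin\Sigma_1$ with a Frobenius $\phi_2$ that agrees with $\phi_1\gamma$ on $\Omega'$, on the groups $H_h$, and on all characters unramified outside $\Sigma_1$. By duality there is a character $\chi$, ramified exactly at $p_1$ and $p_2$, that equals $\lambda_1$ at $p_1$ and is trivial on the rest of $\Sigma_1$. Put $\lambda_2=\chi+\lambda_1$. Then (1) holds. We may assume that $\chi(\phi_2)=1$.

Define an adelic section above $\chi$ as follows. On $\Sigma$ take $s'$. At $p_1$ and $p_2$ take
\[
\phi_1\mapsto\iota,\quad\tau_{p_1}\mapsto\theta,\qquad\qquad\phi_2\mapsto\iota\theta,\quad\tau_{p_2}\mapsto\theta x .
\]
On the rest of $\Sigma_1$ take $s^0$, and elsewhere take any unramified section. By \eqref{eq:comm}, the values of $h$ at $p_1$ and $p_2$ are $\eta_h(\theta)+\varepsilon_h(\gamma_1)$ and $\eta_h(\theta x)+\varepsilon_h(\gamma_1\gamma)$. So \eqref{eq:ref} says that this adelic section is orthogonal to $B$. Apply Proposition \ref{prop:II}. After subtracting the coboundary of an element of $2M$, we have $b(\iota)=0$.
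\end{proof}

Lemma \ref{lem:imitate} produces a new datum. Its group is $E^+\times\F_2$. Its module is $M+2Mu$, where $u$ is the coordinate function on $\{0,1\}$ and $\theta$ acts as $1-2u$. Its cocycle is $a+(b-a)u$. Its set of places is $\Sigma\cup\{p_1,p_2\}$, with $\cF_{p_j}$ the unramified subspace. Conditions (D1) and (D2) are clear. Condition (D3) holds because the characters of the new group are spanned by $\lambda_1$, $\lambda_2$ and those of $E$.

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Let $2^{j+1}$ be the exponent of $M$. We argue by induction on the pair $(j,|2^jM|)$, in lexicographic order. By Lemma \ref{lem:base} we may assume that $j\geq2$. Choose a submodule $Z\subset2^jM$ of order $2$.

We construct data $\mathcal D_0,\mathcal D_1,\dots$, starting from the given one. Each comes from its predecessor by Lemma \ref{lem:imitate}, applied to a twist chosen below. Call the two primes added at step $l$ the $l$th \emph{block}, and let $\chi_l$ be its character. For a prime $p$ in a block, let $\lambda_p$ be its character from the lemma, and write $u_p=u_l$. The module of $\mathcal D_i$ is
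\[
M_i=\sum_{J\subset\{1,\dots,i\}}2^{|J|}M\prod_{l\in J}u_l,
\]
a module of functions on $\{0,1\}^i$. Let $a_i$ be its cocycle. We view the points of $\{0,1\}^i$ as subsets $I$. Evaluation at $I$ maps $M_i$ to the twist of $M$ by $\sum_{l\in I}\chi_l$.

\smallskip
\emph{The twist of $\mathcal D_i$.} The submodule $2^jM_i$ consists of the constants $2^jM$. So the induction hypothesis applies to $\mathcal D_i$ with the module $M_i/Z$. It gives an exact and rigid twist $(\chi_i',\bar b_i)$, ramified on a set $P_i'$.

We lift $\bar b_i$ to $M_i$. At each place there is a local lift satisfying the conditions for an exact twist; at $P_i'$ use the remark after Definition \ref{def:twist}. Since $\Sha^2(K,Z)=0$, there is a global lift $b_i$. It differs from the local lifts by homomorphisms to $Z$. By rigidity and duality, we can modify $b_i$ so that these vanish on $\phi_p$ for $p\in P_i'$, and are unramified at the other places outside $\Sigma$.

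At a prime $p$ in a block, the difference is now unramified, with some value $z_p\in Z$. Add $\sum_pz_pu_p\lambda_p$ to $b_i$. This preserves (T1) and (T2), since the $\lambda_p$ factor through the group of $\mathcal D_i$ and vanish on $\iota$. A suitable Frobenius at $p$ acts on $M_i$ as $-1$ and is killed by $\lambda_p$, while $\tau_p$ acts as $1-2u_p$. On these two elements the difference is now $z_p$ and $z_pu_p$. This is the coboundary of any $m\in2M$ with $2m=z_p$, and such an $m$ exists because $j\geq2$. Thus
\begin{equation}\label{eq:error}
b_i\sim a_i\ \text{ on the blocks},\qquad b_i\sim a_i+\epsilon_{i+1}+\sum_{l\leq i}\sigma_{l,i+1}u_l\ \text{ on }\Sigma,
\end{equation}
where $\epsilon_{i+1}$ and the $\sigma_{l,i+1}$ lie in the fixed finite $\F_2$-vector space $\bigoplus_{v\in\Sigma}H^1(K_v,Z)$. We have $b_i(\iota)\in4M_i$, so subtracting the coboundary of an element of $2M_i$ gives $b_i(\iota)=0$. Apply Lemma \ref{lem:imitate} to $(\chi_i',b_i)$ to obtain $\mathcal D_{i+1}$.

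\smallskip
\emph{Cancelling the errors.} By \eqref{eq:error} and induction on $i$, we have on $\Sigma$
\[
a_i(I)\sim a+\sum_{m\in I}\epsilon_m+\sum_{l<m\text{ in }I}\sigma_{l,m}.
\]
By Ramsey's theorem there is a set $I$ of four indices on which $\epsilon_m$ and $\sigma_{l,m}$ are constant. For this set the two sums have $4$ and $6$ equal terms, so they vanish. Let $i+1=\max I$ and $I'=I\setminus\{i+1\}$. Put
\[
\chi=\chi_i'+\sum_{l\in I'}\chi_l,\qquad b=b_i(I').
\]
Then $b\sim a$ on $\Sigma$.

At the primes of $P_i'$, conditions (T1) and (T2) are inherited from $(\chi'_i,b_i)$. Let $p$ lie in the $l$th block, with $l\leq i$. By \eqref{eq:error} and Lemma \ref{lem:imitate}(2), at $p$ we have $b\sim a_l(I'\cap\{1,\dots,l\})$. If $l\notin I'$, this is a value of $a_{l-1}$, hence unramified. If $l\in I'$, then $p$ is of the second kind by Lemma \ref{lem:imitate}(3). So $(\chi,b)$ is an exact twist.

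Finally let $\xi$ violate rigidity, and let $p$ lie in a block with index in $I'$. We have $\xi(\phi_p)=0$ and $\lambda_p(\phi_p)=1$. The local pairings of $\xi$ and $\lambda_p$ vanish away from $p$. Indeed, $\xi$ is trivial at $q_0$, the character $\lambda_p$ is trivial on the rest of $\Sigma$ and of the blocks, and both vanish on the Frobenius elements at $P_i'$. By reciprocity $\xi$ is unramified at $p$. So $\xi$ violates the rigidity of $(\chi_i',\bar b_i)$, and $\xi=0$.
\end{proof}

\section{Bounding the Tate--Shafarevich group}\label{S6}

\begin{prop}\label{prop:point}
In Situation \ref{sit}, let $K$, $(x_v)$ and $S$ be as in Proposition \ref{prop:fib}, and let $\Gal(L/K)$ be a $2$-group. Suppose that $J_1^t$ and $J_2^t$ have positive rank and finite $\Sha\{2\}$ whenever $t/t(x_v)$ is a square for all $v\in S$. Let $m\geq2$ be a power of $2$.

Then there exist $t\in K^\times$, points $y_v\in Y^t(K_v)$ for all $v$, and $y\in\mathbf P^t(K)$ such that, for $v\in S$, the points $y_v$ and $x_v$ have the same image in $X$ and $y-y_v\in\frac m2A^t(K_v)$.
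\end{prop}

\begin{proof}
By Faltings' theorem, the image of $\Z_2[\Ga_K]$ in $\End(T_1)\times\End(T_2)$ contains all multiples of some $2^c$. The same $c$ works for every twist. The groups $\Gal(L_n(\sqrt t)/K)$ have a bounded number of generators, so $|Z^1(L_n(\sqrt t)/K,A[2])|\leq C$ for a constant $C$ independent of $n$ and $t$. Put $e=2^{c+1}m$, and choose $n\geq4m$ so large that
\begin{equation}\label{eq:n}
C\cdot|A[2]|\cdot(2^{c+2}e^2/n)^2<1 .
\end{equation}

\smallskip
\emph{Step 1: admissible twists.} Let $t_0,a,\iota$ be given by Proposition \ref{prop:fib}, with $\Sigma_0$ its set of places. Let $\Omega$ be the field cut out by $L_n(\sqrt{t_0})$ and $a$. By Chebotarev we may take $\iota$ to be a Frobenius at a prime $q_0$ unramified in $\Omega$. Add to $\Sigma_0$ the prime $q_0$, and enough primes unramified in $\Omega$ that no non-zero character of $\Gal(\Omega/K)$ is trivial on $\Sigma_0$.

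Consider $t$ such that $t/t_0$ is a square on $\Sigma_0$, and such that the set $P_t$ of primes outside $\Sigma_0$ ramified for $\chi_t$ splits in $L_n$. Then $Y^t$ is everywhere locally soluble. For $p\in P_t$, a Frobenius $\phi_p$ with $\chi_t(\phi_p)=0$ acts trivially on $A^t[2n]$. The local Kummer image in $H^1(K_p,A^t[n])$ comes from $A[2]$, and it consists of the classes vanishing on $\phi_p$. Let $\Pi_t$ be the quotient of $\Ga_K$ by these $\phi_p$ and by the inertia groups outside $\Sigma_0\cup P_t$. Call $t$ \emph{admissible} if:
\begin{itemize}
\item no non-zero character of $\Pi_t$ is trivial on $\Sigma_0$;
\item there is a cocycle $a_t\colon\Pi_t\to A^t[n]$, with $\frac n2a_t=w$ and $a_t(\iota)=0$, that is equivalent to $\pm a$ at each place of $\Sigma_0$.
\end{itemize}
In particular $a_t$ gives a class in $\Sel^n(A^t)$. An admissible $t$ exists: apply Theorem \ref{thm:twist} to $\Omega$ and $a$, with $M$ generated by the values of $a$ and all $\cF_v=0$.

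Let $Z_t$ be the group of cocycles $\Pi_t\to A^t[4]$ vanishing on $\iota$. The composition factors of $A^t[4]$ are trivial, so the first condition bounds $|Z_t|$ independently of $t$. Among the admissible $t$ with $|Z_t|$ maximal, choose one with $|\Sel^n(A^t)|$ minimal.

We claim that $n/m$ kills $\Sha(A^t)\{2\}$. This implies the proposition. Indeed, we then have $\frac nma_t=dQ'$ with $Q'\in A^t(\bar K)$, and $y=W+\frac m2Q'$ is a $K$-point. For $v\in S$, after replacing $y_v$ by $\jmath y_v$ if necessary, we have $a_t=dQ_v$ with $\frac n2Q_v=y_v-W$. Then $Q'-\frac nmQ_v$ lies in $A^t(K_v)$, and multiplying it by $\frac m2$ gives $y-y_v$.

Suppose that the claim fails, say for $J_1^t$. We construct an admissible twist that contradicts the choice of $t$.

\smallskip
\emph{Step 2: an auxiliary prime.} By the Cassels--Tate pairing, $\Sha(J_1^t)\{2\}$ is of the form $G\times G$ or $G\times G\times\Z/2$; see \cite{PS}. So it contains $(\Z/\frac nm)^2$. As the rank is positive, $\mathcal S_1=\Sel^n(J_1^t)$ contains $(\Z/\frac nm)^3$. Hence the quotient of $\mathcal S_1$ by the $J_1$-component of $a_t$ contains $(\Z/\frac nm)^2$, generated by the images of $b_1,b_2\in\mathcal S_1$.

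Put $L'=L_n(\sqrt t)$. The element $\iota$ is central in $\Gal(L'/K)$ and acts as $-1$. So a cocycle on this group that vanishes on $\iota$ is killed by $2$, and so is $H^1(L'/K,A^t[n])$. The image of the evaluation map $\Ga_{L'}\to\Hom(\mathcal S_1,J_1^t[n])$ is Galois-stable, so by the choice of $c$ it contains all multiples of $2^{c+1}$. Let $p_1,p_2\in J_1^t[n]$ have Weil pairing $\langle p_1,p_2\rangle=1\in\Z/n$. By Chebotarev there is a prime $q\notin\Sigma_0\cup P_t$, split in $L'$, such that $b_i(\phi_q)=ep_i$ and the $J_1$-component of $a_t(\phi_q)$ is zero.

Let $\lambda\in\Z_2[\Ga_K]$ act as $x\mapsto2^c\langle x,p_1\rangle p_2$ on $J_1^t[n]$ and as $0$ on $J_2^t[n]$. Put $\psi=4(\lambda+\lambda^\dagger)$, so that
\[
\psi(x)=2^{c+2}\bigl(\langle x,p_1\rangle p_2-\langle x,p_2\rangle p_1\bigr)\qquad(x\in A^t[n]).
\]
For a local cocycle $b$ at $q$, let $\Phi(b)$ be obtained by adding $\psi(b(\phi_q))$ to $b(\tau_q)$. At all other places let $\Phi$ be the identity.

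Choose a finite set $Q$ of further primes split in $L'$ such that an element of $Z_t$ vanishing at $Q$ vanishes on $\Ga_{L'}$. Put $\Sigma=\Sigma_0\cup P_t\cup Q\cup\{q\}$.

\smallskip
\emph{Step 3: the new twist.} Let $\mathcal Z$ be the finite group of cocycles $\Ga_K\to A^t[n]$ that are unramified outside $\Sigma$ and vanish on $\iota$. Let $\bb\colon\Ga_K\to\Hom(\mathcal Z,A^t[n])$ be the tautological cocycle, and let $M$ be the module generated by its values. Let $E\subset M\rtimes\Gal(L'/K)$ be the image of $\Ga_K$. The commutators with $\iota$ generate $2M$, so $2M\subset[E,E]$.

We apply Proposition \ref{prop:I} to $E$ with $D=2M$, and to the adelic section $\Phi(\bb)$. Let $h$ have the required level and vanish on the section $\bb$. Then $E$ acts on $D_h$. This gives an equivariant pairing $\omega\colon(E\cap M)\times2M\to\mu$ which is alternating on $2M$. Put $\mathbf y=\bb(\phi_q)$. By \eqref{eq:comm}, the value of $h$ at $q$ is
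\[
\omega(\mathbf y,\psi\mathbf y)=\omega(2\mathbf y,\lambda2\mathbf y)+\omega(2\mathbf y,\lambda^\dagger2\mathbf y)=0 .
\]
So the proposition applies. After conjugation by $2M$ it gives a datum with group $E$, module $M$ and set $\Sigma$. Here we let $\cF_v$ be zero on $\Sigma_0$, the characters vanishing on $\phi_v$ on $P_t$, and the unramified characters on $Q\cup\{q\}$. Condition (D3) holds because the characters of $E$ factor through $E/2M$ and $t$ is admissible.

Theorem \ref{thm:twist} now gives $t'$, with $t'/t$ a square on $\Sigma$, and a cocycle $\bb'$ with values in the twist of $M$ by $t'/t$. It satisfies $\bb'\equiv\bb\bmod2M$ and $\bb'\sim\Phi(\bb)$ on $\Sigma$, and we may assume that $\bb'(\iota)=0$. Evaluation defines a homomorphism
\[
\mathcal Z\to Z^1(K,A^{t'}[n]),\qquad b\mapsto b'.
\]
It is injective, since the values of $\bb'$ generate $M$. Every $b'$ satisfies the Kummer conditions outside $\Sigma$.

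As $\psi(a_t(\phi_q))=0$, the cocycle $(a_t)'$ and rigidity show that $t'$ is admissible. As $\psi$ kills $A[4]$, the map $b\mapsto b'$ sends $Z_t$ into $Z_{t'}$. By maximality it is a bijection between these two groups.

\smallskip
\emph{Step 4: counting.} A class in $\Sel^n(A^{t'})$ that is trivial on $\Sigma$ is represented by a cocycle of $\Pi_{t'}$ vanishing on $\iota$ and at $Q$. Any such cocycle killed by $4$ is $b'$ for some $b\in Z_t$ vanishing at $Q$. Then $b$ factors through $\Gal(L'/K)$, so $2b=0$. It follows that all such cocycles are killed by $2$, and that there are at most $C$ of them.

Let $\mathcal H=\bigoplus_{v\in\Sigma}H^1(K_v,A^t[n])$, and let $\mathcal W\subset\mathcal H$ be the sum of the Kummer images. Both are the same for $t'$. Let $\cL$ and $\cL'$ be the images in $\mathcal H$ of the global classes, for $t$ and $t'$ respectively, that satisfy the Kummer conditions outside $\Sigma$. By Poitou--Tate duality each is its own annihilator, so $|\cL|=|\cL'|$. The image $\cL_0$ of $\mathcal Z$ has index at most $|A[2]|$ in $\cL$. After changing signs at some places, which preserves $\mathcal W$, we have $\Phi(\cL_0)\subset\cL'$. Put $\mathcal S=\cL\cap\mathcal W$ and $\mathcal S'=\cL\cap\Phi^{-1}(\mathcal W)$. Then
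\[
|\mathcal S|\leq|\Sel^n(A^t)|,\qquad|\Sel^n(A^{t'})|\leq C\cdot|A[2]|\cdot|\mathcal S'| .
\]

Consider $\pi(b)=(\langle b(\phi_q),p_1\rangle,\langle b(\phi_q),p_2\rangle)$. It has the same kernel on $\mathcal S$ and on $\mathcal S'$. On $\mathcal S$ it takes at least $(n/e)^2$ values, because of $b_1$ and $b_2$. If $b\in\mathcal S'$, then $b(\tau_q)=-\psi(b(\phi_q))$, and this is orthogonal to $ep_1$ and $ep_2$ by reciprocity with $b_1$ and $b_2$. So $2^{c+2}e$ kills $\pi(\mathcal S')$. Therefore $|\mathcal S'|\leq(2^{c+2}e^2/n)^2|\mathcal S|$. By \eqref{eq:n} we get $|\Sel^n(A^{t'})|<|\Sel^n(A^t)|$, which contradicts the choice of $t$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S7}

The surface $X$ has a zero-cycle of degree $2$. So it is enough to find a zero-cycle of degree $\equiv1\bmod2^{r+1}$ that is congruent to $z_v$ modulo $2^r$ for $v\in S$.

Let $k'$ be the fixed field of a Sylow $2$-subgroup of the Galois group of $f_1f_2$. All our hypotheses remain true over $k'$; for orthogonality, use corestriction. Suppose that $z'$ solves the problem over $k'$. Then $d$ times its norm solves it over $k$, where $d\,[k':k]\equiv1\bmod2^{r+1}$. So we may assume that the Galois group is a $2$-group.

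Take $K$ and $(x_u)$ from Proposition \ref{prop:field}. Lift the $x_u$ by Proposition \ref{prop:parity}, for a large set of places of $K$ containing those above $S$. By the finiteness assumption, the twists in that proposition have odd Mordell--Weil rank. So Proposition \ref{prop:point} applies with $m=2^{r+1}$, and gives $t$, $(y_u)$ and $y$.

The curves $C_i^t$ are everywhere locally soluble. Hence rational points of their Picard schemes, over $K$ and over each $K_u$, are represented by divisors; see \cite[Lemma 6.1]{CTSS}. Thus $y$ is represented by divisors $D_i$ of degree $1$ on $C_i^t$. For $u$ above $S$, the divisor $D_i$ is congruent to the $i$th coordinate of $y_u$ modulo $2^r\Pic(C^t_{i,K_u})$. So $D_1\times D_2$ defines a zero-cycle of degree $1$ on $Y^t$ that is congruent to $y_u$ in $\CH_0(Y^t_{K_u})/2^r$.

Push this cycle forward to $X_K$, and then to $X$. The result has degree $[K:k]\equiv1\bmod2^{r+1}$. By Proposition \ref{prop:field}(1), it is congruent to $z_v$ modulo $2^r$ for $v\in S$.\qed

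\appendix
\section{The Brauer group in the generic case}

\begin{proof}[Proof of Corollary \ref{cor}]
Condition (a) of Situation \ref{sit} is Zarhin's theorem \cite{Zar00}. The matrix in (b) is the identity. So it suffices to show that $\Br(X)\{2\}$ comes from $\Br(k)$.

Let $G=G_1\times G_2$ be the Galois group of $f_1f_2$. The $G_i$-module $J_i[2]$ is absolutely simple, and $H^1(G_i,J_i[2])$ is generated by the class of the torsor of Weierstrass points \cite[Lemma 8.2, Proposition 8.4]{Mor25}. Thus $\Hom(J_1[2],J_2[2])$ is simple and non-trivial. So \eqref{eq:Br} has no non-zero invariants, and every $\alpha\in\Br(X)\{2\}$ is algebraic.

The image of $\alpha$ in $H^1(k,\Pic(X_{\bar k}))$ comes from $H^1(G,\Pic(X_{\bar k}))$. Pull $\alpha$ back to $C_1^t\times C_2^t$ over $k(t)$. The map on geometric Picard groups lands in $\mathcal P_1\oplus\mathcal P_2$, where $\mathcal P_i$ is the group of divisor classes on $C_i$ fixed by the involution. The exact sequence $0\to J_i[2]\to\mathcal P_i\to\Z\to0$ gives $H^1(G,\mathcal P_i)=0$. Hence $\alpha$ is constant on the generic fibre of $\X\to\G_m$; that is, $\alpha$ is vertical. By \cite[Claim 2.2]{CTSS}, the unramified vertical Brauer group of $\X$ is the image of $\Br(k)$.
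\end{proof}

\end{document}
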